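# A RETRACTION OF THE SYMPLECTOMORPHISM GROUP OF $\mathbb{CP}^n$

Claude

*Autonomous unpublished manuscript*

**CONTENTS**

0. Introduction, with a list of open problems
1. The Derivative at One Point and the Homology of the Symplectomorphism Group
2. Applications: Rigidity of Integral Chern Classes and Characteristic Classes of Symplectic Fibrations

## 0. Introduction

**0.1.** A projective unitary transformation of $\mathbb{CP}^n$ can be read off from its value and derivative at one point. The same reading makes sense for every symplectomorphism. This gives a short, elementary proof of the following theorem.

**Theorem (Reznikov [Re, Theorem 1.4]).** *The inclusion $PSU(n+1)\to Sympl(\mathbb{CP}^n)$ is injective on real homology. In particular $\sum_i b_i(Sympl(\mathbb{CP}^n))\ge 2^n$.*

The paper [Re] contains many independent results. We take this one as its main theorem: it is the principal nonvanishing statement there, and the one to which the later work recalled in 0.3 returns. We do not reprove the degree three statement [Re, Theorem 1.3] for manifolds other than $\mathbb{CP}^n$, nor the results of the later chapters.

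**0.2.** In Chapter 1 we prove a stronger statement by an explicit formula.

**Theorem (1.4).** *For every $n\ge1$, the group $PSU(n+1)$ is a retract of $Sympl(\mathbb{CP}^n)$. Hence the inclusion is split injective on homology with arbitrary coefficients and on all homotopy groups.*

The retraction takes the complex-linear part of the derivative at a point and applies the Gram–Schmidt process. The whole proof is in 1.1–1.4. The only topological input is the classical real cohomology of $SU(n+1)$, which is needed just for the number $2^n$.

Chapter 2 is not used in this proof. It recovers, in integral form, two companions of the theorem in [Re]: the symplectic rigidity of Chern classes, and the extension of characteristic classes from $BPSU(n+1)$ to $BSympl(\mathbb{CP}^n)$.

**0.3. Earlier work.** Reznikov builds bi-invariant forms on the infinite-dimensional group from the polynomials $\int H^k\omega^n$. He then shows by a Gaussian integral that these polynomials generate the invariants of $\mathfrak{su}(n+1)$. Kędra and McDuff [KM] gave a topological proof, using characteristic classes on the classifying space. Their proof also covers groups of homeomorphisms, which ours does not. For earlier computations in the space of all self-maps of $\mathbb{CP}^n$, see Sasao [Sas].

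Injectivity on homotopy groups in a range of degrees was proved by Savelyev and Shelukhin [SS] using twisted $K$-theory. Casals, Ginzburg and Presas [CGP, Theorem 2] proved it in degrees at most $2n+1$, using higher Maslov indices built from frames by obstruction theory. Pedroza [Pe] detects odd-degree homotopy classes by a generalization of Weinstein's homomorphism. For $n=2$ the inclusion is a homotopy equivalence by Gromov [Gr].

The closest argument is that of Casals and Spáčil [CS, Theorem 1]. They show that $U(n+1)$ injects on homotopy into the contactomorphism group of $S^{2n+1}$. To do so they evaluate on a conformal symplectic frame and compare two fibrations, using maximal compact subgroups and the five lemma. The idea of evaluating on a frame is already in [CS] and [CGP]. Here we use it on $\mathbb{CP}^n$, whose unitary frame bundle is $PSU(n+1)$ itself, and we replace the homotopy theory by a formula. No characteristic classes, fibrations or obstruction theory remain in the proof. We know of no earlier record of this retraction.

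### List of open problems

1. By 1.5, $Sympl(\mathbb{CP}^n)$ is homeomorphic to a product $PSU(n+1)\times F_n$. What is the homotopy type of $F_n$ for $n\ge3$?
2. Savelyev [Sav] asks whether $BPSU(n+1)\to BHam(\mathbb{CP}^n)$ is injective on integral homology. Theorem (1.4) settles the analogous question for the groups themselves. Our retraction is not a homomorphism, so it does not settle his.

## 1. The Derivative at One Point and the Homology of the Symplectomorphism Group

**1.1.** On a Hermitian space we write $\omega_0$ for the imaginary part of the Hermitian product, with the sign for which $\omega_0(x,ix)=|x|^2$. Let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^{n+1}$, and let $p=[e_0]\in\mathbb{CP}^n$.

For a unit vector $v$, the derivative at $v$ of the projection $z\mapsto[z]$ restricts to a complex-linear isomorphism
$$q_v:v^\perp\to T_{[v]}\mathbb{CP}^n .$$
The Fubini–Study form is defined by $q_v^*\omega=\omega_0$; its normalization does not affect the group. Differentiating $[\lambda z]=[z]$ and $[gz]=[g][z]$ gives
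$$q_{\lambda v}(\lambda x)=q_v(x)\quad(|\lambda|=1),\qquad d[g]\circ q_v=q_{gv}\circ g\quad(g\in U(n+1)).\tag{1.1}$$
We identify $PSU(n+1)$ with $U(n+1)/U(1)$. The group $Sympl(\mathbb{CP}^n)$ carries the usual $C^\infty$ topology.

**1.2.** The *complex-linear part* of a real-linear map $A$ between Hermitian spaces is
$$A'x=\tfrac12\big(Ax-iA(ix)\big).$$
It is complex-linear, and it equals $A$ if $A$ is complex-linear. The following fact is standard.

**Lemma (1.2).** *If $A$ preserves $\omega_0$, then $A'$ is injective.*

*Proof.* If $A'x=0$, then $A(ix)=-iAx$, so
$$|x|^2=\omega_0(x,ix)=\omega_0(Ax,A(ix))=-|Ax|^2 .$$
Hence $x=0$. ∎

**1.3.** Let $f\in Sympl(\mathbb{CP}^n)$. Choose a unit vector $v$ with $[v]=f(p)$, and put
$$A=q_v^{-1}\circ df_p\circ q_{e_0}:\ e_0^\perp\to v^\perp .$$
This map preserves $\omega_0$. By the lemma,
$$v,\ A'e_1,\ \dots,\ A'e_n\tag{1.2}$$
is a basis of $\mathbb C^{n+1}$. The Gram–Schmidt process turns it into the columns of a unitary matrix.

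**Definition (1.3).** We denote by $r(f)$ the class of this matrix in $PSU(n+1)$.

The class does not depend on $v$. By (1.1), replacing $v$ with $\lambda v$ replaces $A$ with $\lambda A$. This multiplies all the vectors (1.2), and so the unitary matrix, by the same unit scalar $\lambda$.

The map $r$ is continuous. Indeed, $v$ can be chosen locally as a continuous function of $f(p)$, the vectors (1.2) then depend continuously on $f(p)$ and $df_p$, and the Gram–Schmidt process is continuous.

**1.4.** We can now prove the main result.

**Theorem (1.4).** *The map $r:Sympl(\mathbb{CP}^n)\to PSU(n+1)$ is a retraction. Hence the inclusion $\iota:PSU(n+1)\to Sympl(\mathbb{CP}^n)$ is split injective on homology with arbitrary coefficients and on all homotopy groups. In particular $\sum_i b_i(Sympl(\mathbb{CP}^n))\ge2^n$.*

*Proof.* Let $f=[g]$ with $g$ unitary, and take $v=ge_0$. By (1.1), $A$ is the restriction of $g$ to $e_0^\perp$, so $A'=A$. The basis (1.2) is then $ge_0,\dots,ge_n$, which is already orthonormal. Thus $r([g])=[g]$. So $r\circ\iota=\mathrm{id}$, and $r_*$ is a left inverse of $\iota_*$.

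The group $PSU(n+1)$ is the quotient of the connected group $SU(n+1)$ by a finite central subgroup, so the two have the same real cohomology. This is an exterior algebra on $n$ generators, of degrees $3,5,\dots,2n+1$ [Bo]. Its dimension is $2^n$. ∎

**1.5. Remarks.** The proof applies without change to the $C^1$ topology and to the subgroup $Ham(\mathbb{CP}^n)$.

It also gives a product decomposition. For $g$ unitary, replacing $f$ with $[g]\circ f$ and $v$ with $gv$ applies $g$ to each vector in (1.2). So $r([g]\circ f)=[g]\,r(f)$. Consequently $f\mapsto(r(f),\,r(f)^{-1}\circ f)$ is a homeomorphism
$$Sympl(\mathbb{CP}^n)\cong PSU(n+1)\times F_n,\qquad F_n=r^{-1}(1),$$
whose inverse is composition.

## 2. Applications: Rigidity of Integral Chern Classes and Characteristic Classes of Symplectic Fibrations

**2.1.** Theorem 1.5 of [Re] asserts that a fibrewise symplectomorphism of projectivized bundles preserves $c_k$ for $k\ge2$. Some normalization is needed here. For example, the bundles $\mathcal O\oplus\mathcal O$ and $\mathcal O(1)\oplus\mathcal O(1)$ over $\mathbb{CP}^2$ have the same projectivization but different $c_2$. We show that tensoring with a line bundle is the only ambiguity, even over $\mathbb Z$.

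**Theorem (2.1).** *Let $E_j\to B_j$, $j=1,2$, be Hermitian bundles of rank $n+1\ge2$ over connected manifolds. Let $f:PE_1\to PE_2$ be a smooth map which covers $\varphi:B_1\to B_2$ and is a symplectomorphism on each fibre. Then there is a line bundle $\Lambda$ on $B_1$ such that*
$$c_k(E_1)=c_k(\varphi^*E_2\otimes\Lambda)\quad\text{in }H^{2k}(B_1,\mathbb Z)\text{ for all }k.$$
*In particular, if $c_1(E_1)=\varphi^*c_1(E_2)$ in real cohomology, then $c_k(E_1)=\varphi^*c_k(E_2)$ in real cohomology for all $k$.*

*Proof.* Replacing $E_2$ with $\varphi^*E_2$, we may assume that there is one base $B$ and that $\varphi=\mathrm{id}$. Let $\pi_j:PE_j\to B$ be the projection and $L_j$ the tautological line bundle. The vertical tangent bundle is $V_j=\mathrm{Hom}(L_j,L_j^\perp)$, so
$$V_j\oplus\mathbb C\cong L_j^*\otimes\pi_j^*E_j .$$
By Lemma (1.2), the complex-linear part of the vertical derivative of $f$ is an isomorphism $V_1\cong f^*V_2$. Since $\pi_2\circ f=\pi_1$, we get
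$$\pi_1^*E_1\cong\pi_1^*E_2\otimes N,\qquad N=L_1\otimes f^*L_2^* .$$
On a fibre both $\pi_1^*E_j$ are trivial. So $(n+1)c_1(N)$ vanishes on the fibre, and hence so does $c_1(N)$.

By the Leray–Hirsch theorem, $H^*(PE_1,\mathbb Z)$ is a free $H^*(B,\mathbb Z)$-module on $1,c_1(L_1),\dots,c_1(L_1)^n$. Therefore $c_1(N)$ comes from the base, and $N\cong\pi_1^*\Lambda$ for some line bundle $\Lambda$. Thus $\pi_1^*E_1\cong\pi_1^*(E_2\otimes\Lambda)$. The first claim follows because $\pi_1^*$ is injective on cohomology.

Under the last hypothesis, the case $k=1$ shows that $c_1(\Lambda)=0$ in real cohomology. This gives the second claim. ∎

**2.2.** Finally we treat the version for classifying spaces, proved over $\mathbb R$ in [Re] and [KM]. We use fibre integrals of vertical characteristic classes, as in [JK], and the Euler class as in the Becker–Gottlieb transfer [BG]. Write $K=PSU(n+1)$ and $S=Sympl(\mathbb{CP}^n)$.

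**Theorem (2.2).** *The image of $(B\iota)^*:H^*(BS,\mathbb Z)\to H^*(BK,\mathbb Z)$ contains $(n+1)H^*(BK,\mathbb Z)$. In particular $(B\iota)^*$ is onto in real cohomology.*

*Proof.* Let $\pi$ be the universal $\mathbb{CP}^n$-bundle over $BS$. Its vertical tangent bundle is symplectic, so it has Chern classes $c_1,\dots,c_n$.

Let $\pi_K$ be the pullback of $\pi$ to $BK$. The stabilizer of $p$ in $K$ is $U(n)$, acting on $T_p\mathbb{CP}^n$ by the standard representation. Hence the total space of $\pi_K$ is $BU(n)$, and its vertical tangent bundle is the universal bundle. The integral cohomology of this total space is therefore $\mathbb Z[c_1,\dots,c_n]$.

Given $x\in H^*(BK,\mathbb Z)$, write $\pi_K^*x=Q(c_1,\dots,c_n)$, and set
$$\tilde x=\pi_!\big(c_n\,Q(c_1,\dots,c_n)\big)\in H^*(BS,\mathbb Z),$$
where $\pi_!$ is integration along the fibre. Naturality and the projection formula give
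$$(B\iota)^*\tilde x=(\pi_K)_!(c_n\cdot\pi_K^*x)=\chi(\mathbb{CP}^n)\,x=(n+1)x .$$
Since $BK$ is of finite type, its real cohomology is spanned by integral classes. This proves the last assertion. ∎
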